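\documentclass[reprint,aps,pre,amsmath,amssymb]{revtex4-2}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Woodpile order and a compact paramagnet in the phase diagram of a semiflexible magnetic polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a self-avoiding chain of Ising spins with bending stiffness $K$ on the face-centered-cubic lattice. Its crystalline phase was recently described as a ferromagnetic, nematic bundle of parallel strands. We prove that this description changes in two ways in the thermodynamic limit. First, for every $K>0$ and all sufficiently low temperatures $T$, the chain locally forms a woodpile, with perpendicular strands in adjacent layers, and its nematic order parameter is at most $1/4+o(1)$. Matching upper and lower bounds give the free energy per monomer as $f=f_{\rm Ising}-2Te^{-2K/T}[1+o(1)]$, uniformly in the magnetic field. Second, at large $K$ the same crystal persists to temperatures of order $K/\ln K$. It becomes paramagnetic above the Curie temperature of the lattice Ising model while remaining compact. Stiffness alone therefore separates compaction from magnetic order.
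\end{abstract}

\maketitle

\section{Introduction}

Proteins that bind along DNA and attract one another can fold it into dense bodies, in spite of its bending rigidity. A simple model of this process is the magnetic polymer, a self-avoiding walk whose monomers carry interacting Ising spins.

Garel {\it et al.} found that the flexible chain collapses and magnetizes at a single first-order transition~\cite{Garel}. Simulations by Foster and Majumdar~\cite{Foster} and the Bethe-lattice solution of Rodrigues and Oliveira~\cite{Rodrigues} support this picture. Raiola {\it et al.} obtained a compact paramagnet, but in a spin-1 model with an additional nonmagnetic attraction~\cite{Raiola}.

For homopolymers, stiffness has been associated with crystals of parallel strands since the work of Flory~\cite{Flory}. Doniach {\it et al.} and Doye {\it et al.} showed that the crystal replaces the disordered globule in stiff chains~\cite{Doniach,Doye}. Gujrati and Goldstein used local rearrangements to prove that Flory's crystal on the square lattice retains a positive entropy~\cite{Gujrati}. Such constructions bound the free energy from one side, so they cannot decide between competing crystals.

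Delimi {\it et al.} combined spins and stiffness on the face-centered-cubic (FCC) lattice~\cite{Delimi}. From simulations with $N=600$ monomers and approximate variational free energies, they obtained a paramagnetic coil, a ferromagnetic globule and a ferromagnetic nematic crystal. They assigned the free energy $-6$ to the crystal and listed its thermal defects as an open point.

Here we determine the free energy and local structure of this crystal by rigorous bounds. We first note that many packings of straight strands have the same bulk energy. We then prove that thermal fluctuations select the woodpile, so that long chains do not form a nematic bundle. Finally, we show that very stiff chains have a compact paramagnetic regime, which is absent from the diagram of Ref.~\cite{Delimi}.

The selection mechanism is order by disorder~\cite{Villain}. Bricmont and Slawny developed a rigorous theory of it for a class of systems with local interactions~\cite{Bricmont}. The requirement of a single chain is nonlocal, and we give a direct proof. Its geometric step adapts the products of difference operators used by Kari and Szabados to study sums of periodic configurations~\cite{Kari}.

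\section{The Model}

The lattice consists of the points of $\mathbb Z^3$ with even coordinate sum. The twelve neighbor vectors $\pm e_1,\dots,\pm e_6$ are the permutations of $(\pm1,\pm1,0)$. Distances are measured in the maximum norm. A conformation $\omega$ is a self-avoiding walk with $N$ sites that starts at the origin. With $J=k_B=1$, the Hamiltonian of Ref.~\cite{Delimi} is
\begin{equation}
\mathcal H=-\sum_{\langle i,j\rangle}\sigma_i\sigma_j-h\sum_i\sigma_i+K\sum_i(1-\cos\theta_i).
\end{equation}
The first sum runs over all pairs of monomers on neighboring sites, and $\theta_i$ is the angle between consecutive bonds. We put $H=h/T\ge0$.

A monomer is \emph{straight}, a \emph{bend}, or one of the two \emph{ends}. Bends of $60^\circ$, $90^\circ$ and $120^\circ$ are given the \emph{cost} $1$, $2$ and $3$, and $b(\omega)$ is the total cost. The partition function is
\begin{equation}
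Z_N=\sum_\omega\eps^{b(\omega)}Z_I(\omega),\qquad \eps=e^{-K/2T},
\end{equation}
where $Z_I(\omega)$ is the Ising partition function on the sites of $\omega$.

We write $\phi=-f/T$ for any limit point of $N^{-1}\ln Z_N$. Statements about averages as $N\to\infty$ likewise hold for all limit points. The Ising model on the full lattice has pressure $\phi_I$, spontaneous magnetization $m_I$ and Curie temperature $T_I\simeq9.8$. Its zero-field susceptibility is $\chi_I=\sum_y\langle\sigma_0\sigma_y\rangle$, with free boundary conditions.

We use the abbreviations
\begin{equation}
\begin{aligned}
q&=2\eps^4, & u&=\ln\cosh(1/T),\\
\Lambda&=1+K(1+T),\quad & \delta&=\Lambda^{12}\eps .
\end{aligned}
\end{equation}
Integrating $\tanh s\ge s/(1+s)$ gives
\begin{equation}
u\ge\frac1{2T(1+T)}\ge\frac{\ln(1/\eps)}{\Lambda}.
\label{eq:u}
\end{equation}
The letter $C$ denotes constants that are independent of $N$, $K$, $T$ and $H$. Its value may change from line to line.

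\section{Ground state and bulk degeneracy}

\paragraph{Packings of straight strands.}
Let $n_c$ be the number of nonbonded contacts, and define the contact deficit $D=5N+1-n_c$. There are $6N-D$ pairs of neighboring monomers and $2D$ pairs formed by a monomer and a vacant neighbor. With aligned spins and $h=0$, the energy is $-6N+D+Kb/2$. Every filling of space by straight strands thus has the same bulk energy.

The parallel bundle is one such filling. There are infinitely many others, because each plane $x_3=\text{const}$ can be filled independently with strands along $(1,1,0)$ or $(1,-1,0)$. The filling in which these two directions alternate, and its images under lattice symmetries, will be called \emph{woodpiles}.

\paragraph{Crossings and exchanges.}
Four mutually neighboring sites form a tetrahedron, and each lattice edge belongs to exactly two tetrahedra. A \emph{crossing} is a pair of bonds that are opposite edges of a tetrahedron. These bonds are perpendicular and lie in adjacent coordinate planes. The number of crossings satisfies $n_\times\le N-1$. A parallel bundle has no crossings in its bulk, whereas every bond of a woodpile belongs to two.

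Consider a crossing whose four monomers are straight. An \emph{exchange} replaces its two bonds by one of the two other pairs of opposite edges of the tetrahedron. This leaves the occupied sites unchanged and creates four $60^\circ$ bends. The two exchanges have total weight $q=2\eps^4$. The analogous reconnection of two parallel strands creates two hairpins and has the much smaller weight $\eps^8$.

\paragraph{Stiff ground states have few crossings.}
The chain consists of at most $b+1$ maximal straight strands, each lying in exactly one coordinate plane. A coordinate plane holds at most $D/4$ monomers. Indeed, eight rays leave the plane from each monomer, and every one of these rays contains its own monomer--vacancy pair.

Two adjacent planes with $s$ and $s'$ strands therefore share at most $\min(ss',D/4)\le(s+s')\sqrt D/4$ crossings. Summing over planes gives
\begin{equation}
n_\times\le\tfrac12(b+1)\sqrt D .
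\end{equation}
For $N\ge K\ge1$, a bundle of $p\times p$ strands with $p=\lceil(N/K)^{1/3}\rceil$ has $D\le C(N/p+p^2)$ and $b\le Cp^2$, as in Ref.~\cite{Delimi}. Every ground state thus obeys $D+Kb/2\le CK^{1/3}N^{2/3}$, and hence
\begin{equation}
n_\times/N\le CK^{-1/2}\qquad(T=0).
\label{eq:ground}
\end{equation}

\section{Thermodynamic limit phase diagram}

\subsection{Observables}

We use the contact density $\rho_c=n_c/N$, the crossing density $\rho_\times=n_\times/N$, the magnetization $m=N^{-1}\sum_i\sigma_i$ and the zero-field susceptibility $\chi=N\langle m^2\rangle$. As in Ref.~\cite{Delimi}, compactness is measured by $\rho_c$, whose largest limiting value is $5$. The nematic order parameter is
\begin{equation}
S=\max_{\hat v}\frac1{N-1}\sum_{i=1}^{N-1}\left[\tfrac32(\hat t_i\cdot\hat v)^2-\tfrac12\right],
\end{equation}
where the $\hat t_i$ are the unit bond vectors and $\hat v$ is a unit vector. A parallel bundle has $S=1$ and a woodpile has $S=1/4$.

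\subsection{The woodpile crystal}

\noindent\textbf{Theorem 1.} \emph{There is a constant $\delta_0>0$ such that the following statements hold as $N\to\infty$, whenever $\delta\le\delta_0$ and $H\ge0$.}

\emph{(a) The free energy satisfies}
\begin{equation}
|\phi-\phi_I-2\eps^4|\le C\delta\eps^4 .
\label{eq:main}
\end{equation}

\emph{(b) With probability at least $1-e^{-\delta\eps^4N}$,}
\begin{equation}
\begin{gathered}
\rho_\times\ge1-C\delta,\qquad S\le\tfrac14+C\delta,\\
\rho_c\ge5-C\Lambda\delta\eps^4 .
\end{gathered}
\end{equation}

\emph{(c) The mean bending cost is $\langle b\rangle/N=8\eps^4[1+O(\sqrt\delta)]$.}

\emph{(d) For each integer $\ell\ge1$, all but a mean fraction $C\delta\ell^3$ of the monomers are surrounded by a perfect woodpile out to distance $\ell$.}

\medskip
The parameter $\delta$ tends to zero as $T\to0$ at any fixed $K>0$. It also tends to zero as $K\to\infty$, uniformly for $0<T\le K/(48\ln K)$. Comparison of (b) with Eq.~\eqref{eq:ground} shows that the limits $T\to0$ and $N\to\infty$ do not commute for stiff chains.

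\subsection{The compact paramagnet}

\noindent\textbf{Theorem 2.} \emph{For all $K\ge0$ and $T>0$, as $N\to\infty$,}
\begin{equation}
\langle\rho_c\rangle\ge5-\frac{\ln(1+4\eps+2\eps^2+4\eps^3)}{u},\qquad \chi\le\chi_I(T).
\label{eq:para}
\end{equation}
\emph{If $K\to\infty$ afterwards at fixed $T$, then $\chi\to\chi_I(T)$. Moreover, for $\delta\le\delta_0$ and $H>0$,}
\begin{equation}
\langle m\rangle\ge m_I(T)-C\delta\eps^4/H .
\label{eq:mag}
\end{equation}

The Ising susceptibility is finite above $T_I$ and infinite below $T_I$~\cite{ABF}. Above $T_I$ the chain is therefore paramagnetic. Below $T_I$ a field that is exponentially small in $K$ magnetizes it.

Compactness extends much further. Equations~\eqref{eq:u} and~\eqref{eq:para} give $\langle\rho_c\rangle\ge5-C/\ln^2K$ for large $K$ and all $T\le K/(4\ln K)$. The chain is thus compact and paramagnetic throughout
\begin{equation}
T_I<T\le\frac{K}{4\ln K}.
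\label{eq:window}
\end{equation}

These bounds can be evaluated explicitly. Fisher's bound of spin correlations by self-avoiding walks~\cite{Fisher} gives $\chi_I\le(1+v)/(1-11v)$ when $v=\tanh(1/T)<1/11$. At $(K,T)=(240,12)$ we obtain
\begin{equation}
\langle\rho_c\rangle\ge4.94,\qquad\chi\le13 .
\end{equation}
The analytical diagram of Ref.~\cite{Delimi} assigns this point to the coil, because its crystal branch omits the spin entropy.

\section{Analytical results}

\subsection{Elimination of the spins}

We use Griffiths' inequalities: for an Ising ferromagnet in a nonnegative field, spin correlations are nonnegative and increase with every coupling and field~\cite{FV}.

Let $G(s)$ be the nearest-neighbor correlation on the full lattice at coupling $s$ and field $H$. It is at least $\tanh s$, and it bounds from above the corresponding correlations on any $\omega$. Put $U=\int_0^{1/T}G(s)\,ds$, so that $U\ge u$. Integration over the coupling gives
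\begin{align*}
\ln Z_I(\omega)&\le N\ln(2\cosh H)+(6N-D)U,\\
\phi_I&=\ln(2\cosh H)+6U .
\end{align*}
Consequently,
\begin{equation}
Z_I(\omega)\le e^{N\phi_I-uD}.
\label{eq:ising}
\end{equation}

\subsection{Free-energy upper bound}

Independent exchanges in a woodpile would multiply its weight by about $(1+q)^N$. They can, however, split closed loops off the chain. Appendix~\ref{app:construction} shows that such loops are rare and can be removed at negligible cost. For small $\eps$, the result is
\begin{equation}
\phi\ge\phi_I+2\eps^4-C\eps^5 .
\label{eq:construction}
\end{equation}

\subsection{Free-energy lower bound}

We now bound the sum over all conformations. We will prove that, for small $\delta$,
\begin{equation}
\sum_\omega\eps^{b}\,e^{-uD/2-qn_\times}\le e^{C\delta\eps^4N+o(N)} .
\label{eq:key}
\end{equation}

\paragraph{Clusters.}
Call bends and ends \emph{corners}. Fix an integer $R$, join two corners when their distance is at most $R$, and call the connected components \emph{clusters}. A cluster is
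\begin{itemize}
\item \emph{terminal} if it contains an end;
\item \emph{elementary} if it consists of the four bends created by one exchange;
\item \emph{heavy} if it is not terminal and costs at least $5$;
\item \emph{light} in all other cases.
\end{itemize}
A monomer is \emph{exposed} if it has a vacant neighbor. The number $X$ of exposed monomers is at most $2D$. The following geometric fact is proved in Appendix~\ref{app:rigidity}.

\medskip
\noindent\textbf{Lemma.} \emph{There are constants $c_1>0$ and $R_0$ such that, for $R\ge R_0$, at least $c_1R$ exposed monomers lie within distance $R/2$ of every light cluster.}
\medskip

These neighborhoods are disjoint for different clusters. Take $R=\lceil\max(R_0,32\Lambda/c_1)\rceil$. If there are $n_{\rm light}$ light clusters, then $X\ge c_1Rn_{\rm light}$, and Eq.~\eqref{eq:u} gives
\begin{equation}
e^{-uD/2}\le e^{-uX/4}\le\eps^{4n_{\rm light}}\,e^{-uX/8}.
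\label{eq:split}
\end{equation}
We give each light cluster one of these factors $\eps^4$. A light or heavy cluster with $k$ corners then has weight at most $\eps^{\max(5,k)}$.

Specify a cluster by its sites and the bond directions at these sites. At most $C(CR^3)^{k-1}$ clusters with $k$ corners contain a given site. Since $\eps R^3\le C\delta$ is small, the light and heavy clusters containing that site have total weight at most
\begin{equation}
\sum_{k\ge1}C(CR^3)^{k-1}\eps^{\max(5,k)}\le C\delta\eps^4=:w .
\end{equation}
The corresponding sum for a terminal cluster also converges, since its cost is at least $k-2$. There are at most two terminal clusters, so together they contribute a factor polynomial in $N$.

\paragraph{Sum over elementary clusters.}
Undo the exchange in every elementary cluster. The resulting \emph{skeleton} consists of an open chain and possibly some loops, on the same sites as $\omega$. It is determined by the remaining clusters, because all its bonds are found by going straight from each corner to the next.

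Suppose that the skeleton has $n'$ crossings. A conformation with this skeleton is specified by choosing $j$ of these crossings and an exchange at each. An exchange removes two bonds and so destroys at most four crossings. Hence $n_\times\ge n'-4j$, and the sum over such conformations obeys
\begin{equation}
\sum\eps^{4j}e^{-qn_\times}\le e^{-qn'}\left(1+qe^{4q}\right)^{n'}\le e^{Cq^2N}.
\label{eq:elementary}
\end{equation}

\paragraph{Sum over skeletons.}
It remains to control the volume in which the other clusters can lie. Divide $\mathbb Z^3$ into cubic blocks of side $M=\lfloor w^{-1/3}\rfloor$, and let $n$ be the number of blocks visited by the chain. We claim that, for $N>27M^3$,
\begin{equation}
n\le14N/M^3+54X/M .
\label{eq:blocks}
\end{equation}

Surround a visited block by the concentric cube of side $3M$. The chain is too long to fit in this cube, so it meets at least $M$ parallel coordinate sections of it. Each section is connected and has at least $4M^2$ sites. A visited section is either full or contains an exposed monomer. The cube therefore holds at least $2M^3$ monomers or at least $M/2$ exposed monomers. Each site belongs to $27$ such cubes, which proves Eq.~\eqref{eq:blocks}.

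For small $\delta$ we have $u\ge1/\Lambda\ge\eps^{1/12}$ and $w\le\eps^4$, so $uM\ge8\cdot7\cdot54$. The last factor in Eq.~\eqref{eq:split} is then bounded by
\begin{equation}
e^{-uX/8}\le e^{98N/M^3-7n}.
\end{equation}

The visited blocks include the block of the origin and are connected through faces, edges or vertices. There are at most $(26e)^n\le e^{5n}$ such sets of $n$ blocks. For each set, the sum over all collections of light and heavy clusters in it is at most $e^{wnM^3}\le e^n$.

Together with Eq.~\eqref{eq:elementary}, these estimates bound the left side of Eq.~\eqref{eq:key} by
\begin{equation*}
e^{Cq^2N+98N/M^3+o(N)}\sum_{n\ge1}e^{5n+n-7n}.
\end{equation*}
Since $M^{-3}\le8w$ and $q^2\le4\delta\eps^4$, this proves Eq.~\eqref{eq:key}.

\subsection{Structure of the crystal}

We can now prove Theorem 1. Equations~\eqref{eq:ising} and~\eqref{eq:key} give
\begin{equation}
Z_N\left\langle e^{uD/2+q(N-n_\times)}\right\rangle\le e^{N(\phi_I+q+C\delta\eps^4)+o(N)}.
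\label{eq:moment}
\end{equation}
Both terms in the exponent on the left are nonnegative. Thus $\phi\le\phi_I+q+C\delta\eps^4$, which with Eq.~\eqref{eq:construction} proves (a).

By Eq.~\eqref{eq:construction}, the average in Eq.~\eqref{eq:moment} is at most $e^{C\delta\eps^4N}$ for large $N$. Markov's inequality gives the bounds on $\rho_\times$ and $\rho_c$ in (b).

To bound $S$, group the six bond directions into three perpendicular pairs. Suppose that one pair carries $n_1$ and $n_2$ bonds. It accounts for at most $2\min(n_1,n_2)$ crossings, and it contributes at most $\max(n_1,n_2)$ to $\sum_i(\hat t_i\cdot\hat v)^2$. This sum is therefore at most $N-1-n_\times/2$. Every conformation thus satisfies
\begin{equation}
S\le1-\tfrac34\rho_\times ,
\end{equation}
which completes (b).

For (c), replace $\eps$ by $\eps e^t$ at fixed $T$ and $H$. The function $N^{-1}\ln Z_N$ is convex in $t$, with derivative $\langle b\rangle/N$. For $|t|\le\sqrt\delta$, the parameter $\delta$ changes by a bounded factor. After reducing $\delta_0$, part (a) gives $\phi=\phi_I+2\eps^4e^{4t}+O(\delta\eps^4)$. The difference quotients between $t=0$ and $t=\pm\sqrt\delta$ prove (c).

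For (d), call a monomer \emph{faulty} if it is a corner or if one of its bonds belongs to fewer than two crossings. There are at most $b+2+4(N-1-n_\times)$ faulty monomers. By (b) and (c), their mean fraction is at most $C\delta$. Hence all but a mean fraction $C\delta\ell^3$ of the monomers have no faulty monomer within distance $2\ell$.

Place such a monomer at the origin, with its strand along $(1,1,0)$, and introduce the coordinates
\begin{equation}
\xi=x_1+x_2,\qquad\eta=x_1-x_2,\qquad\zeta=x_3 .
\label{eq:coordinates}
\end{equation}
The box $|\xi|,|\eta|,|\zeta|\le2\ell$ has no faulty monomer and contains all sites within distance $\ell$. The strand through the origin runs straight across it along $\xi$. Each bond of this strand is crossed from above and from below. Every line along $\eta$ in the two adjacent layers of the box therefore carries a bond, and so carries a straight strand across the box. Repeating this argument layer by layer fills the box with a woodpile. This proves (d).

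\subsection{Compaction and magnetic order}

We turn to Theorem 2. A single conformation filling a box, such as the one in Appendix~\ref{app:construction}, gives $Z_N\ge e^{N\phi_I-o(N)}$. Dropping self-avoidance except for immediate reversals gives $\sum_\omega\eps^b\le12W^{N-2}$, where $W=1+4\eps+2\eps^2+4\eps^3$. Equation~\eqref{eq:ising} then yields $\langle e^{uD}\rangle\le W^Ne^{o(N)}$. Jensen's inequality proves the first bound in Eq.~\eqref{eq:para}.

For each $\omega$, the spin correlations are at most those of the full lattice, so $\chi\le\chi_I$. Conversely, take a monomer at the center of a fully occupied cube of radius $\ell$. Its correlations are at least those of the Ising model in that cube with free boundaries. By Theorem 1(d), the fraction of such monomers tends to one as $K\to\infty$. Letting $\ell\to\infty$ gives $\chi\to\chi_I$.

Finally, convexity in $H$ gives $\langle m\rangle\ge(NH)^{-1}\ln[Z_N(H)/Z_N(0)]$ and $\phi_I(H)-\phi_I(0)\ge m_IH$. Applying Eq.~\eqref{eq:main} at the two fields proves Eq.~\eqref{eq:mag}.

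\section{Discussion and conclusions}

We have obtained the leading conformational contribution to the free energy of the crystal, with its exact coefficient. At zero field, fixed $K>0$ and $T\to0$, the usual Ising expansion turns Eq.~\eqref{eq:main} into
\begin{equation}
f=-6-T\left(2e^{-2K/T}+e^{-24/T}\right)[1+o(1)].
\end{equation}
The two corrections come from exchanges and from single spin flips. The woodpile is selected because it offers the largest number of exchanges. The proof of Theorem 1 also applies to the attractive semiflexible homopolymer on the FCC lattice, for which Eq.~\eqref{eq:ising} holds with $\phi_I=6/T$.

Our results do not conflict with the simulations of Ref.~\cite{Delimi}, which heated short chains from a folded bundle. As a heuristic comparison, the gain $2\eps^4N$ is only about $3$ for $N=600$, $K=10$ and $T=3.4$, whereas surface terms scale as $N^{2/3}\simeq70$. This suggests that the observed nematic order is selected by the surface. Theorem 1 shows that, at low temperature, it cannot persist for long chains.

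The upper temperature in Eq.~\eqref{eq:window} is also an asymptotic limit for the crystal free energy. Walks that increase $x_3$ at every step are self-avoiding and give $\phi\ge\ln2+2\ln(1+\eps)$, while $\phi_I=\ln2+O(T^{-2})$ at zero field. If $T=\lambda K/(4\ln K)$ with fixed $\lambda>1$, then $\eps\gg T^{-2}$ as $K\to\infty$. These extended walks then outweigh the crystal.

Several questions remain open. We have proved woodpile order on lengths small compared with $\delta^{-1/3}$, which grows exponentially with $K/T$ at fixed $K$ or fixed $T$. We have not proved long-range crystalline or magnetic order at fixed parameters, nor determined the order of the transitions. The constant $\delta_0$ produced by the proof is very small, so Theorem 1 does not reach the simulated temperatures. Simulations started from a woodpile, with $\rho_\times$ as order parameter, could establish how far its stability extends.

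\section{Appendices}

\subsection{Rigidity of clusters of low cost}
\label{app:rigidity}

We prove the Lemma. Let $x$ be a bend of a nonterminal cluster of cost at most $4$. Within distance $R$ of $x$ there are no ends and at most three other bends.

Put $r_0=\lfloor R/(2\cdot3000^4)\rfloor$. For one of the four radii $r=3000^ir_0$, $i=0,\dots,3$, no bend has its distance from $x$ in $(r,3000r]$. Let $B$ and $B'$ be the cubes of radii $r$ and $3000r\le R/2$ about $x$. Then $B'\setminus B$ contains no corner.

Call bends and exposed monomers \emph{defects}. We assume that $B'$ contains at most $r/187$ defects, and show that the cluster is elementary. A light cluster then has more than $r_0/187-4$ exposed monomers in $B'$, which proves the Lemma.

\paragraph{Through lines.}
Consider a ray from a site $y\in B$ in one of the twelve directions. In $B'\setminus B$, either all of its sites are monomers that are straight along the ray, or none is. In the first case we call the ray \emph{filled}. We claim that
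\begin{quote}
$(*)$ for every $y\in B$ and all signs $\tau_1,\dots,\tau_6$, exactly one of the six rays from $y$ in the directions $\tau_ie_i$ is filled.
\end{quote}

For an integer $n\in[r,2r]$ and $A\subseteq\{1,\dots,6\}$, set
\begin{equation}
v_A=y+n\sum_{j\in A}3^j\tau_je_j .
\end{equation}
These points lie in $B'$, and the six points $v_{\{i\}}$ lie outside $B$. Consider the $186$ segments from $v_A$ to $v_{A\cup\{i\}}$, with $A\ne\emptyset$ and $i\notin A$.

The vector $\sum_{j\in A}3^j\tau_je_j$ is not parallel to $e_i$. Indeed, the component of its largest term perpendicular to $e_i$ is at least $\sqrt3/2$ times the Euclidean length of that term, while the other terms add up to less than half that length. As $n$ varies, a given segment therefore moves through disjoint parallel lines. It meets a given defect for at most one $n$.

Consider also the cubic shell of sites that are at the same distance from $x$ as $v_{\{1\}}$. Its radius increases strictly with $n$, so it too meets a given defect for at most one $n$. Each defect thus excludes at most $187$ of the $r+1$ values of $n$. We can choose $n$ so that the shell and all the segments are free of defects.

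The shell is connected. The chain meets it, since the chain contains $x$ and has no end in $B'$. Having no exposed monomer, the shell is fully occupied, and $v_{\{1\}}$ is a monomer. The union of the segments is connected and contains $v_{\{1\}}$, so it is also fully occupied. All its monomers are straight.

Let $I_i(v)$ equal $1$ if $v$ is straight along $e_i$, and $0$ otherwise. Then $\sum_iI_i(v_A)=1$ for $A\neq\emptyset$, and $I_i$ is constant on each segment parallel to $e_i$. Hence
\begin{equation}
1=\sum_{A\ne\emptyset}(-1)^{|A|-1}\sum_iI_i(v_A)=\sum_iI_i(v_{\{i\}}).
\end{equation}
In the last step, for each $i$, the terms $A$ and $A\cup\{i\}$ cancel whenever $A\ne\emptyset$ and $i\notin A$. This proves $(*)$.

Changing one sign in $(*)$ shows that two opposite rays are either both filled or both unfilled. Call a lattice line that meets $B$ a \emph{through line} if its rays are filled. By $(*)$, every site of $B$ lies on exactly one through line.

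\paragraph{Gaps.}
Follow a through line into $B$ from both sides. Either the chain runs straight across $B$, or it leaves the line at two distinct bends. In the second case, call the closed segment between these bends a \emph{gap}. Different gaps are disjoint. Every site of $B$ outside the gaps is straight along its through line. Since $x$ is a bend, there is at least one gap.

Let $y_1$ be an endpoint of a gap, and let the chain leave the through line there by a bond to $y_2$. The line $\Gamma$ containing this bond is not a through line, because $y_1$ lies on only one. The site $y_2$ belongs to $B$, since otherwise a ray of $\Gamma$ would be filled. It has a bond along $\Gamma$, so it lies in a gap on another through line.

Each gap supplies two bends, and the total cost is at most $4$. There are therefore exactly two gaps. Their four endpoints are $60^\circ$ bends and make up the whole cluster.

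If $y_2$ were straight, the same argument would put the next site on $\Gamma$ in a gap. This is impossible, because $\Gamma$ already meets the two lines carrying the gaps at $y_1$ and $y_2$. Thus $y_2$ is an endpoint of the second gap. In the same way, the two remaining endpoints are bonded to each other.

\paragraph{Geometry of the two gaps.}
Let gap $i$ run from $y_i$ to $y_i+k_id_i$, where $d_i$ is a neighbor vector and $k_i\ge1$. The two connecting bonds are $s=y_2-y_1$ and $s'=s+k_2d_2-k_1d_1$. Normalize scalar products so that neighbor vectors have unit length. The four $60^\circ$ conditions read
\begin{equation}
s\cdot d_1=s'\cdot d_2=\tfrac12,\qquad s\cdot d_2=s'\cdot d_1=-\tfrac12 .
\end{equation}
With $\gamma=d_1\cdot d_2\in\{0,\pm\frac12,\pm1\}$, they imply
\begin{equation}
k_1=1+\gamma k_2,\qquad k_2=1+\gamma k_1 .
\end{equation}
The only solutions in positive integers are $k_1=k_2=2$ with $\gamma=\frac12$, and $k_1=k_2=1$ with $\gamma=0$.

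In the first case, $d_1-d_2$ is a unit vector and $s\cdot(d_1-d_2)=1$, so $s=d_1-d_2$. Then $y_1+d_1=y_2+d_2$ belongs to both gaps, which is impossible. In the second case, the four bends are mutual neighbors, and the two gaps are opposite edges of their tetrahedron. The cluster is therefore elementary, as required.

\subsection{Explicit construction of the woodpile upper bound}
\label{app:construction}

We prove Eq.~\eqref{eq:construction}.

\paragraph{Reference conformation.}
Let $L$ be the smallest odd integer with $2L^3\ge N$. In the coordinates~\eqref{eq:coordinates}, lattice sites have $\xi$, $\eta$ and $\zeta$ of equal parity. The box $0\le\xi,\eta,\zeta<2L$ consists of $2L$ layers, each an $L\times L$ square grid.

Fill the layers in turn with rows traversed back and forth, along $\xi$ for even $\zeta$ and along $\eta$ for odd $\zeta$. Since $L$ is odd, the path in a layer joins two opposite vertices of the square, and it ends next to a vertex of the following square. Stop after $N$ sites.

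The resulting conformation $\omega_0$ has $O(L^2)$ rows, bending cost $O(L^2)$ and $D=O(L^2)$. The Ising pressure converges along sets whose boundary is negligible compared with their volume~\cite{FV}, so $\ln Z_I(\omega_0)=N\phi_I+o(N)$.

Call a crossing of $\omega_0$ \emph{available} if its four monomers are straight. There are $N-O(L^2)$ available crossings. Each joins two rows, and two rows are joined by at most one.

\paragraph{Patterns of exchanges.}
A \emph{pattern} $F$ is a set of available crossings with no common monomer, together with a choice of exchange at each. It adds exactly $4|F|$ to the bending cost. Let $\Xi=\sum_F\eps^{4|F|}$, and give $F$ the probability $\eps^{4|F|}/\Xi$.

Conditionally on the states of any other crossings, a given crossing is exchanged with probability at most $q$. Each crossing shares a monomer with at most $12$ others. Admitting the available crossings one at a time thus multiplies the partition function by at least $1+q(1-12q)$ at each step. Hence
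\begin{equation}
\ln\Xi\ge(q-Cq^2)N-O(L^2).
\end{equation}

\paragraph{Number of loops.}
A pattern turns $\omega_0$ into one open chain and some closed loops. Call the new bonds \emph{links}, and fix an integer $g\ge1$. At most $O(L^2)$ loops contain the endpoint of a row. Every other loop consists of links and pieces of rows. Among these, the mean number with more than $g$ links is at most $2qN/g$.

To count the remaining loops, condition on the exchange of a given crossing and regard its two rows as visited. Follow one of its links and continue along the chain. At each step along a row, reveal only the available crossings that contain the next bond of that row.

For a loop with at most $g$ links to close without meeting the endpoint of a row, one of the next $g$ links must lead to a visited row. Until this first happens, each row is traveled only once. On the current row, the only crossing already known to be exchanged is the one through which we entered, and we are moving away from it. At most $g$ other crossings join this row to visited rows. Each is found to be exchanged with conditional probability at most $q$.

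Summing over at most $g$ rows bounds the probability of closing by $g^2q$. The mean number of links is at most $2qN$, so the mean number of these short loops is at most $2g^2q^2N$. With $g=\lceil q^{-1/3}\rceil$, the mean total number of loops is at most $Cq^{4/3}N$ for large $N$. By Markov's inequality, the patterns with at most $j_0=\lceil2Cq^{4/3}N\rceil$ loops carry at least half of $\Xi$.

\paragraph{Restoring a single chain.}
If a pattern produces a loop, some exchange has its two links in different components. Otherwise, undoing all the exchanges would never join different components, although $\omega_0$ is connected. Undoing such an exchange merges its two components, because at least one of them is a loop.

Repeating this step at most $j_0$ times, by a fixed rule, produces a single self-avoiding chain on the sites of $\omega_0$. The weight does not decrease. The original pattern is determined by the final chain and the list of undone exchanges. Each chain thus arises from at most
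\begin{equation*}
\sum_{j\le j_0}\binom{2N}{j}\le\left(\frac{2eN}{j_0}\right)^{j_0}
\end{equation*}
patterns. It follows that
\begin{equation}
Z_N\ge\tfrac12\,\eps^{b(\omega_0)}Z_I(\omega_0)\,\Xi\left(\frac{2eN}{j_0}\right)^{-j_0}.
\end{equation}
Therefore $\phi\ge\phi_I+q-Cq^{4/3}\ln(1/q)$. Since $q^{4/3}\ln(1/q)\le C\eps^5$, this proves Eq.~\eqref{eq:construction}.

\begin{thebibliography}{99}
\bibitem{Garel} T. Garel, H. Orland, and E. Orlandini, Eur. Phys. J. B \textbf{12}, 261 (1999).
\bibitem{Foster} D. P. Foster and D. Majumdar, Phys. Rev. E \textbf{104}, 024122 (2021).
\bibitem{Rodrigues} N. T. Rodrigues and T. J. Oliveira, arXiv:2206.10362 (2022).
\bibitem{Raiola} A. Raiola, E. Locatelli, D. Marenduzzo, and E. Orlandini, arXiv:2503.05616 (2025).
\bibitem{Flory} P. J. Flory, Proc. R. Soc. London A \textbf{234}, 60 (1956).
\bibitem{Doniach} S. Doniach, T. Garel, and H. Orland, J. Chem. Phys. \textbf{105}, 1601 (1996).
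\bibitem{Doye} J. P. K. Doye, R. P. Sear, and D. Frenkel, J. Chem. Phys. \textbf{108}, 2134 (1998).
\bibitem{Gujrati} P. D. Gujrati and M. Goldstein, J. Chem. Phys. \textbf{74}, 2596 (1981).
\bibitem{Delimi} L. Delimi, A. Dey, and J.-C. Walter, \emph{Phase diagram of a semiflexible magnetic polymer in three dimensions}, arXiv:2610.08958 (2026).
\bibitem{Villain} J. Villain, R. Bidaux, J.-P. Carton, and R. Conte, J. Phys. (Paris) \textbf{41}, 1263 (1980).
\bibitem{Bricmont} J. Bricmont and J. Slawny, J. Stat. Phys. \textbf{54}, 89 (1989).
\bibitem{Kari} J. Kari and M. Szabados, \emph{An algebraic geometric approach to Nivat's conjecture}, arXiv:1605.05929 (2016).
\bibitem{ABF} M. Aizenman, D. J. Barsky, and R. Fern\'andez, J. Stat. Phys. \textbf{47}, 343 (1987).
\bibitem{Fisher} M. E. Fisher, Phys. Rev. \textbf{162}, 480 (1967).
\bibitem{FV} S. Friedli and Y. Velenik, \emph{Statistical Mechanics of Lattice Systems} (Cambridge University Press, 2017), Chap.~3.
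\end{thebibliography}

\end{document}
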